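\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\mt{\Lambda}
\def\ep{\epsilon}
\def\diam{\mathop{\rm diam}}
\def\diag{\mathop{\rm diag}}
\def\Int{\mathop{\rm Int}}
\def\id{{\rm id}}
\def\loc{{\rm loc}}
\def\ww{{\cal W}}
\def\endofproof{\ \rule{6pt}{6pt}}
\def\bs{\bigskip}
\def\ms{\medskip}

\begin{document}

\begin{center}
{\Large\bf Bunching and regular distortion of hyperbolic flows:\\ a sharp criterion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bs

\noindent
{\it Abstract.} A flow has regular distortion over a basic set if, roughly speaking, unstable Bowen balls of two fixed radii have comparable diameters at all times. We prove this property for $C^{1+\theta}$ flows under a bunching condition on a single bundle of the finest dominated splitting of $E^u$, with no integrability assumption. Conversely, if the weakest bundle of this splitting is not bunched, an arbitrarily $C^1$-small perturbation destroys the property. For attractors, and in particular for transitive Anosov flows, this gives a necessary and sufficient condition for regular distortion to hold robustly. It also answers negatively, even for $C^\infty$ Anosov flows, Stoyanov's question whether the property holds for all $C^2$ flows on basic sets.

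\section{Introduction}

Let $\mt$ be a basic set for a flow $\phi_t$ on a Riemann manifold $M$ (see section 2 for the terminology). For $z\in\mt$, $T>0$ and small $\ep>0$ put
\begin{gather*}
B^u_T(z,\ep)=\{y\in W^u_\loc(z): d(\phi_t(y),\phi_t(z))\le\ep \mbox{ for } 0\le t\le T\},\\
\ell_T(z,\ep)=\diam(\mt\cap B^u_T(z,\ep)).
\end{gather*}
Following Stoyanov \cite{St1}, the flow has {\it regular distortion along unstable manifolds} over $\mt$ if the next two conditions hold for some $\ep_0>0$.

\ms

(R1) Whenever $0<\delta\le\ep\le\ep_0$, there is $R>0$ such that $\ell_T(z,\ep)\le R\,\ell_T(z,\delta)$ for all $z\in\mt$, $T>0$.

\ms

(R2) Whenever $0<\ep\le\ep_0$ and $0<\rho<1$, there is $\delta\in(0,\ep]$ such that $\ell_T(z,\delta)\le\rho\,\ell_T(z,\ep)$ for all $z\in\mt$, $T>0$.

\ms

This is one of the hypotheses under which Dolgopyat's estimates \cite{D} for Ruelle transfer operators were extended in \cite{St1} to arbitrary Lipschitz potentials on basic sets of any dimension. It was suggested in Sect.~1.1 of \cite{St1} that every $C^2$ flow may have this property over every basic set.

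The closest earlier result is Theorem 1.1 in \cite{St2}. It gives regular distortion for a $C^2$ flow with an invariant splitting $E^u=E^u_1\oplus E^u_2$, the growth rates on $E^u_1$ being uniformly separated from the larger ones on $E^u_2$, under three assumptions. The lower and upper rates $\alpha_1(x),\beta_1(x)$ on $E^u_1$ satisfy $\inf_x(2\alpha_1(x)-\beta_1(x))>0$. The bundle $E^u_1$ is tangent to an invariant family of $C^2$ submanifolds. Finally, $\mt\cap W^u_\loc(x)$ is never contained in the leaf tangent to $E^u_2$. A non-uniform version of (R1) at Lyapunov regular points of Anosov flows appears in \cite{St3}. Delarue, Monclair and Sanders \cite{DMS} proved regular distortion, without pinching, for locally homogeneous flows associated with projective Anosov groups.

Fix $0<\theta\le1$ and write $m(A)=\|A^{-1}\|^{-1}$. A continuous invariant subbundle $G$ of $E^u$ is called {\it $\theta$-bunched} if there are $C,\kappa>0$ with
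$$\|d\phi_t|_{G(x)}\|\le C e^{-\kappa t}\, m(d\phi_t|_{G(x)})^{1+\theta}\quad,\quad x\in\mt,\ t\ge0 .$$
Let $E^u=G_1\oplus\dots\oplus G_k$ be the finest dominated splitting of $E^u$ over $\mt$, with $G_1$ the least expanded bundle; $k=1$ is allowed. Let $\ww^i$ be the strong unstable lamination tangent to $G_i\oplus\dots\oplus G_k$, and let $j$ be the largest index such that $\mt\cap W^u(x)\subset\ww^j(x)$ for all $x\in\mt$. We call $G_j$ the {\it leading bundle}. If $\mt$ is an attractor, for example if $\mt=M$, then $j=1$.

Our first result is the following.

\bs

\noindent
{\sc Theorem 1.1.} {\it Let $\phi_t$ be a $C^{1+\theta}$ flow whose leading bundle over $\mt$ is $\theta$-bunched. Then $\phi_t$ has regular distortion along unstable manifolds over $\mt$. More precisely, there are a non-zero continuous invariant subbundle $V$ of the leading bundle, a constant $C$, and for every small $\ep>0$ a constant $c(\ep)>0$, such that for all $z\in\mt$ and $T>0$}
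\begin{equation}\label{main}
c(\ep)\,\|d\phi_{-T}|_{V(\phi_T(z))}\|\le \ell_T(z,\ep)\le C\ep\,\|d\phi_{-T}|_{V(\phi_T(z))}\| .
\end{equation}

\ms

Under the assumptions of \cite{St2}, $E^u_1$ is $1$-bunched and contains the leading bundle. So Theorem 1.1 contains the result of \cite{St2}. It removes the integrability assumption, needs only point-wise domination, and lowers the smoothness. It applies whenever the leading bundle is one-dimensional. It also applies to all $C^{1+\theta}$ flows that are $C^1$-close to the geodesic flow of a compact complex hyperbolic manifold, for which $G_1$ is conformal but not integrable. For $C^2$ flows, $1$-bunching of the leading bundle can therefore replace the distortion hypothesis in Theorem 1.1 of \cite{St1}.

The bunching condition cannot be weakened. Recall that if $\phi_t$ is generated by a vector field $X$, then $\mt$ has a continuation $\mt_Y$ for every $Y$ that is $C^1$-close to $X$.

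\bs

\noindent
{\sc Theorem 1.2.} {\it Let $\phi_t$ be generated by a $C^{1+\theta}$ vector field $X$.}

\ms

(a) {\it If $G_1$ is not $\theta$-bunched, then every $C^1$ neighbourhood of $X$ contains a $C^{1+\theta}$ vector field $Y$ for which {\rm (R1)} fails over $\mt_Y$. When $\theta=1$, $Y$ can be taken $C^\infty$.}

\ms

(b) {\it If $G_1$ is $\theta$-bunched and is the leading bundle, then every $C^{1+\theta}$ vector field $Y$ in some $C^1$ neighbourhood of $X$ has regular distortion over $\mt_Y$.}

\ms

\noindent
{\it In particular, if $\mt$ is an attractor or the flow is a transitive Anosov flow, then regular distortion holds for all $C^{1+\theta}$ vector fields $C^1$-close to $X$ if and only if $G_1$ is $\theta$-bunched.}

\bs

This criterion concerns robust regular distortion. We do not claim that bunching is necessary for an individual flow, and we have no converse to Theorem 1.1 in the degenerate case $j>1$ with $G_1$ bunched.

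To describe some concrete counterexamples, consider the estimate
\begin{equation}\label{rates}
C^{-1}e^{\alpha t}\|v\|\le\|d\phi_t\cdot v\|\le Ce^{\beta t}\|v\|\quad,\quad v\in E^u,\ t\ge0,
\end{equation}
where $\alpha>0$. By Theorem 1.1 it implies regular distortion for $C^{1+\theta}$ flows if $\beta<(1+\theta)\alpha$.

\bs

\noindent
{\sc Theorem 1.3.} (a) {\it For every $\theta\in(0,1]$ there is a $C^{1+\theta}$ flow in dimension $4$, of class $C^\infty$ when $\theta=1$, with a basic set on which {\rm(\ref{rates})} holds with $\beta=(1+\theta)\alpha$, and both {\rm (R1)} and {\rm (R2)} fail.}

\ms

(b) {\it For every $\eta>0$ there is a transitive $C^\infty$ Anosov flow on a compact $4$-manifold, with $C^1$ local stable holonomy maps, for which {\rm(\ref{rates})} holds with $\beta\le(2+\eta)\alpha$ and {\rm (R1)} fails.}

\bs

Thus even $C^1$ stable holonomies do not imply regular distortion.\footnote{Sect.~4 of \cite{St3} states uniform estimates for diameters of Markov cylinders of Anosov flows, assuming only Lipschitz stable holonomies. We do not use them. In view of Theorem 1.3(b), they appear to need an additional hypothesis.}

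In section 3 we linearize the flow along the leading bundle. In \cite{St2} this is done on submanifolds tangent to $E^u_1$. We use instead a submersion that collapses the faster leaves, so no such submanifolds are needed. The limit that defines it is the usual one in non-stationary linearization (\cite{GK}, \cite{Sa}, \cite{K2}, \cite{St2}). Theorem 1.1 is derived in section 4, where the construction of $V$ follows the idea of Lemma 4.4 in \cite{St2}.

Section 5 describes how regular distortion fails. Each suitable exchange of the weak and strong directions raises to the power $1+\theta$ the function that governs the diameter, so after many exchanges this function vanishes to arbitrarily high order. Long stretches in which two directions exchange roles are a known obstacle to non-autonomous normal forms; see \cite{AM}. In section 6 we create this configuration by perturbation, using techniques that go back to Bonatti, D\'{\i}az and Pujals \cite{BDP}.

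\section{Preliminaries}

The manifold $M$ is $C^\infty$. A map is $C^{1+\theta}$ if its derivative is $\theta$-H\"older; for $\theta=1$ this includes all $C^2$ maps. Only the flow near $\mt$ plays a role, and $C^1$ distances are measured on a compact neighbourhood of $\mt$. The letter $C$ denotes positive constants that may change from line to line.

A {\it basic set} is a compact, transitive, locally maximal hyperbolic set without fixed points which is not a single closed orbit. Over it $TM=E^s\oplus E^0\oplus E^u$, with $E^0$ the flow direction. We write $W^u(x)$ and $W^u_\loc(x)$ for the global and local strong unstable manifolds. The following consequences of transitivity and local product structure are standard (\cite{KH}, \cite{B}).
\begin{itemize}
\item If $x\in\mt$, $y\in\mt\cap W^u_\loc(x)$ and $x'\to x$ in $\mt$, there are $y'\in\mt\cap W^u_\loc(x')$ with $y'\to y$.
\item Points with dense forward orbit in $\mt$ are dense in each set $\mt\cap W^u_\loc(x)$.
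\item $\mt$ is a Hausdorff limit of closed orbits. Any two closed orbits in $\mt$ are joined in each direction by infinitely many heteroclinic orbits in $\mt$.
\end{itemize}
Since unstable manifolds contract in negative time, for small $\ep$ and $x=\phi_T(z)$ we have
\begin{equation}\label{balls}
\{y\in W^u_\loc(x): d(x,y)\le\ep/C\}\subset\phi_T(B^u_T(z,\ep))\subset\{y\in W^u_\loc(x): d(x,y)\le\ep\}.
\end{equation}

An invariant splitting $E'\oplus E''$ is {\it dominated} if $\|d\phi_t|_{E'(x)}\|\le Ce^{-\kappa t}m(d\phi_t|_{E''(x)})$ for all $x\in\mt$, $t\ge0$ and some $C,\kappa>0$. There is a unique finest dominated splitting of $E^u$, and every other one is obtained by grouping consecutive bundles of it. Dominated splittings are continuous and persist under $C^1$ perturbations; for $C^{1+\theta}$ flows they are H\"older. The local leaves $\ww^i_\loc(x)$ are uniformly $C^{1+\theta}$ discs, which depend continuously in the $C^1$ topology on $x$ and on the flow. A point of $\ww^i(x)\cap W^u_\loc(x)$ close to $x$ lies in $\ww^i_\loc(x)$. For these facts see \cite{HPS}, \cite{P} and Appendix B in \cite{BDV}. We put $\ww^{k+1}(x)=\{x\}$. As $\mt$ contains homoclinic orbits, $j\le k$.

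\section{Linearization along the leading bundle}

In this section and the next the assumptions of Theorem 1.1 are in force. Put $E_1=G_j$, $E_2=G_{j+1}\oplus\dots\oplus G_k$ and $E=E_1\oplus E_2$. Let $\pi_1,\pi_2$ be the corresponding projections. On $E$ we use the norm $|v|=\max\{\|\pi_1v\|,\|\pi_2v\|\}$, which is uniformly equivalent to the Riemannian one.

Writing the local leaves as graphs in exponential coordinates gives uniformly $C^{1+\theta}$ charts $\Phi_x$ from a ball in $E(x)$ into $\ww^j_\loc(x)$. They are continuous in $x\in\mt$, and $\Phi_x(0)=x$, $d\Phi_x(0)=\id$. Put $D(x,r)=\Phi_x(\{|v|<r\})$.

Let $g=\phi_{-t_0}$, $x_n=g^n(x)$, $A^n_x=dg^n(x)|_{E(x)}$ and $A_x=A^1_x$. Put $a(x)=\|A_x|_{E_1}\|$ and $b(x)=m(A_x|_{E_1})$. By domination and bunching we can fix $t_0$ so large that
\begin{equation}\label{step}
a(x)\le 1/4\quad,\quad a(x)^{1+\theta}\le b(x)/2\quad,\quad \|A_x|_{E_2}\|\le b(x)/2\quad,\quad x\in\mt.
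\end{equation}
For $a_n(x)=\prod_{i<n}a(x_i)$ and $b_n(x)=\prod_{i<n}b(x_i)$ it follows that
\begin{equation}\label{prod}
\|A^n_x\|\le a_n(x)\quad,\quad m(A^n_x|_{E_1})\ge b_n(x)\quad,\quad a_n(x)^{1+\theta}\le2^{-n}b_n(x).
\end{equation}

\noindent
{\sc Theorem 3.1.} {\it There are $0<r_1<r_0$ and uniformly $C^{1+\theta}$ maps $F_x:D(x,r_0)\to E_1(x)$, $x\in\mt$, with $F_x(x)=0$, $dF_x(x)=\pi_1$ and $F_x(y)$ continuous in $(x,y)$, which have the following properties.}

\ms

(a) {\it If $y\in D(x,r_0)$ and $v_n=\Phi_{x_n}^{-1}(g^n(y))$, then for all $n\ge0$}
$$|v_n-A^n_xF_x(y)|\le C(n+1)2^{-n}\,b_n(x)\,|v_0| .$$

(b) {\it $F_{\phi_{-t}(x)}(\phi_{-t}(y))=d\phi_{-t}(x)\cdot F_x(y)$ for $y\in D(x,r_1)$ and $t\ge0$.}

\ms

(c) {\it If $y\in\mt\cap D(x,r_1)$, then $dF_x(y)$ is injective on $E_1(y)$, and
$$F_x(z)-F_x(y)=dF_x(y)\cdot F_y(z)\quad,\quad z\in D(x,r_1)\cap D(y,r_1).$$}

(d) {\it If $y\in D(x,r_1)$ and $F_x(y)=0$, then $y\in\ww^{j+1}(x)$.}

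\bs

\noindent
{\it Proof.} Write $\hat g_x=\Phi_{x_1}^{-1}\circ g\circ\Phi_x=A_x+R_x$. Then $R_x(0)=0$, $dR_x(0)=0$, and $dR_x$ is uniformly $\theta$-H\"older. Take $r_0$ so small that $\|d\hat g_x(v)\|\le1/2$ for $|v|<r_0$. For such $v$ put $v_n=\hat g^n_x(v)$, where $\hat g^n_x=\hat g_{x_{n-1}}\circ\dots\circ\hat g_x$. Since $|v_i|\le2^{-i}r_0$ and $a(\cdot)$ is bounded away from zero, $\|d\hat g_{x_i}(v_i)\|\le a(x_i)(1+C2^{-i\theta})$. Multiplying these bounds gives the first estimate below. The second follows by telescoping the product of derivatives and using $|v_i-w_i|\le2^{-i}|v-w|$:
\begin{equation}\label{dist}
\|d\hat g^n_x(v)\|\le Ca_n(x)\quad,\quad \|d\hat g^n_x(v)-d\hat g^n_x(w)\|\le Ca_n(x)|v-w|^\theta .
\end{equation}
In particular $|v_n|\le Ca_n(x)|v|$, and the $C^{1+\theta}$ norm of $R_{x_n}\circ\hat g^n_x$ is at most $Ca_n(x)^{1+\theta}$.

Put $F^{(n)}_x=(A^n_x)^{-1}\pi_1\hat g^n_x$. Then
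$$F^{(n+1)}_x-F^{(n)}_x=(A_x^{n+1})^{-1}\pi_1\,(R_{x_n}\circ\hat g^n_x),$$
which by (\ref{prod}) has $C^{1+\theta}$ norm at most $C2^{-n}$. So $F_x=\lim_n F^{(n)}_x\circ\Phi_x^{-1}$ exists and has the stated regularity and normalization. By construction,
\begin{equation}\label{equiv}
F_{x_n}\circ g^n=A^n_x\circ F_x .
\end{equation}

(a) By (\ref{equiv}) and Taylor's formula for $F_{x_n}$,
$$|\pi_1v_n-A^n_xF_x(y)|\le C|v_n|^{1+\theta}\le C2^{-n}b_n(x)|v_0| .$$
By (\ref{step}), $|\pi_2v_{n+1}|\le\frac12b(x_n)|\pi_2v_n|+C2^{-n}b_n(x)|v_0|$. Thus $2^n|\pi_2v_n|/b_n(x)$ increases by at most $C|v_0|$ at each step, and (a) follows.

\ms

(b) Take $r_1$ so small that $\phi_{-t}(D(x,r_1))\subset D(\phi_{-t}(x),r_0)$ for all $t\ge0$. Fix $t$, put $x'=\phi_{-t}(x)$, $y'=\phi_{-t}(y)$, and define $v'_n$ from $x',y'$ as in (a). Then $v'_n=d\phi_{-t}(x_n)\cdot v_n+O(|v_n|^{1+\theta})$. Applying (a) to both pairs of points gives
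$$A^n_{x'}\big(F_{x'}(y')-d\phi_{-t}(x)\cdot F_x(y)\big)=O\big(n2^{-n}(b_n(x)+b_n(x'))\big).$$
Both $b_n(x)$ and $b_n(x')$ are $O(m(A^n_{x'}|_{E_1}))$, with constants depending on $t$. Letting $n\to\infty$ proves (b).

\ms

(c) Injectivity for small $r_1$ follows from $dF_x(x)=\pi_1$ and the uniform continuity of $dF_x$ and $E_1$. Put $y_n=g^n(y)$, $z_n=g^n(z)$ and $w_n=\Phi_{y_n}^{-1}(z_n)$. Taylor's formula at $y_n$, and (a) for the pair $y,z$, give
\begin{align*}
F_{x_n}(z_n)-F_{x_n}(y_n)&=dF_{x_n}(y_n)\cdot w_n+O(|w_n|^{1+\theta})\\
&=dF_{x_n}(y_n)\,A^n_y\,F_y(z)+O(n2^{-n}b_n(y)).
\end{align*}
Differentiating (\ref{equiv}) gives $dF_{x_n}(y_n)A^n_y=A^n_x\,dF_x(y)$. Applying $(A^n_x)^{-1}$, we get
$$F_x(z)-F_x(y)=dF_x(y)\cdot F_y(z)+O\big(n2^{-n}b_n(y)/b_n(x)\big).$$
Since $b(\cdot)$ is continuous and $d(x_n,y_n)\to0$, the ratio $b_n(y)/b_n(x)$ grows subexponentially. So the error tends to $0$.

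\ms

(d) If $y\in\ww^{j+1}_\loc(x)$, then (\ref{step}) gives $|v_{n+1}|\le(b(x_n)/2+o(1))|v_n|$. Hence $|v_n|=o(b_n(x))$, and $F_x(y)=0$ by (a). In the chart $\Phi_x$, on a neighbourhood of $0$ of uniform size, both $\ww^{j+1}_\loc(x)$ and the zero set of $F_x$ are graphs over $E_2(x)$. The first is contained in the second, so they coincide there. Decreasing $r_1$ proves (d). \endofproof

\section{Diameters of Bowen balls}

For $x\in\mt$ and $0<r\le r_1$, let $V(x,r)\subset E_1(x)$ be the linear span of $F_x(\mt\cap D(x,r))$.

\bs

\noindent
{\sc Lemma 4.1.} {\it The space $V(x)=V(x,r)$ does not depend on $r$, and $V$ is a non-zero continuous invariant bundle over $\mt$. For each $r\le r_1$ there is $c_1(r)>0$ such that for every $x\in\mt$ and every linear map $L$ from $V(x)$ to a normed space,}
\begin{equation}\label{span}
\sup\{\|LF_x(y)\|: y\in\mt\cap D(x,r)\}\ge c_1(r)\|L\| .
\end{equation}

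\noindent
{\it Proof.} By the definition of $j$, the points of $\mt\cap W^u_\loc(x')$ near $x'$ lie in $\ww^j_\loc(x')$. So if $y\in\mt\cap D(x,r)$ and $x'\to x$ in $\mt$, there are $y'\in\mt\cap D(x',r)$ with $y'\to y$, and then $F_{x'}(y')\to F_x(y)$. Consequently $\dim V(x,r)$ is lower semicontinuous in $x$.

Let $\mu=\max_x\dim V(x,r_1)$. The set $O\subset\mt$ where the maximum is attained is open. By the maximality of $j$ there are $x\in\mt$ and $y\in\mt\cap W^u(x)$ with $y\notin\ww^{j+1}(x)$. Flowing backwards, we may assume that $y\in D(x,r_1)$. Then $F_x(y)\ne0$ by Theorem 3.1(d), so $\mu\ge1$.

Now let $x$ and $r$ be arbitrary. Choose $y\in\mt\cap D(x,r)$ with dense forward orbit. Then choose a large $t$ such that $\phi_t(y)\in O$ and $\phi_{-t}(D(\phi_t(y),r_1))\subset D(x,r)\cap D(y,r_1)$. Parts (b) and (c) of Theorem 3.1 give
$$V(x,r)\supset dF_x(y)\circ d\phi_{-t}\,\big(V(\phi_t(y),r_1)\big),$$
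and the space on the right has dimension $\mu$. Thus $\dim V(x,r)=\mu$ for all $x$ and $r$, so $V(x,r)=V(x,r_1)$. Invariance follows from Theorem 3.1(b).

Fix $r$ and $x$, and choose a basis of $V(x)$ in $F_x(\mt\cap D(x,r))$. By the first paragraph, for $x'$ near $x$ the set $F_{x'}(\mt\cap D(x',r))$ contains a basis of $V(x')$ close to this one. This shows that $V$ is continuous, and that (\ref{span}) holds with a single constant near $x$. Compactness of $\mt$ completes the proof. \endofproof

\bs

\noindent
{\it Proof of Theorem 1.1.} Let $y\in\mt\cap D(x,r)$, and let $v_n$ be as in Theorem 3.1(a). Since $V(x)$ is a non-zero subspace of $E_1(x)$, we have $b_n(x)\le\|A^n_x|_{V(x)}\|$. Also $F_x(y)\in V(x)$ and $|F_x(y)|\le Cr$. So Theorem 3.1(a) gives $|v_n|\le Cr\|A^n_x|_{V(x)}\|$. On the other hand, by (\ref{equiv}),
$$|A^n_xF_x(y)|=|F_{x_n}(g^n(y))|\le C|v_n| .$$
Together with (\ref{span}), these estimates yield
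$$C^{-1}c_1(r)\,\|A^n_x|_{V(x)}\|\le\diam\, g^n(\mt\cap D(x,r))\le Cr\,\|A^n_x|_{V(x)}\| .$$
For $T=nt_0+t$ with $0\le t<t_0$, replacing $g^n$ by $\phi_{-T}$ changes each of these quantities by a bounded factor. By (\ref{balls}), with $x=\phi_T(z)$, the set $\phi_T(\mt\cap B^u_T(z,\ep))$ lies between $\mt\cap D(x,\ep/C)$ and $\mt\cap D(x,C\ep)$. This proves (\ref{main}). Now (R1) holds with $R=C\ep/c(\delta)$, and (R2) holds with $\delta=\min\{\ep,\rho\,c(\ep)/C\}$. \endofproof

\section{Horseshoes without regular distortion}

Consider a cross-section of the flow with $C^1$ coordinates $(s,\xi)\in S\times U$. Here $S$ and $U$ are compact convex bodies of dimensions $\dim E^s$ and $\dim E^u$. Suppose that two Poincar\'e maps, taken in {\it negative} time, have the form
\begin{equation}\label{shoe}
S_P\times U\ni(s,\xi)\mapsto(\sigma_P(s),P(\xi))\quad,\quad S_Q\times U\ni(s,\xi)\mapsto(\sigma_Q(s),Q(\xi)).
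\end{equation}
We assume that $S_P,S_Q\subset\Int S$ are disjoint, that $\sigma_P,\sigma_Q$ are expanding affine bijections onto $S$, and that $P,Q:U\to\Int U$ are $C^1$ contracting embeddings. Let $K\subset U$ be the non-empty compact set with $K=P(K)\cup Q(K)$. Let $K^s\subset S$ be the Cantor set on which $\sigma_P,\sigma_Q$ can be iterated indefinitely. If $K^s\times K\subset\mt$, we call (\ref{shoe}) a {\it product horseshoe in $\mt$}. A {\it word} is a finite composition of the maps $P$ and $Q$.

Let $\omega$ be a word and $\xi\in K$. Choose $s\in K^s$ whose itinerary begins with the maps composing $\omega$. Put $x=(s,\xi)$, and let $z=\phi_{-T}(x)=(s',\omega(\xi))$ be its image under the corresponding Poincar\'e maps. The disc $\{s\}\times U$ is contracted in negative time, so it lies in the weak unstable manifold of $x$. Sliding along the flow identifies it near $x$ with $W^u_\loc(x)$ by a uniformly bi-Lipschitz map. The same is true at $z$, and under these identifications $\phi_{-T}$ becomes $\omega$. By (\ref{balls}) there is therefore $C_0\geq 1$, independent of $\omega$ and $\xi$, such that for all small $\ep$
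\begin{equation}\label{compare}
C_0^{-1}\diam\,\omega(K\cap B(\xi,\ep/C_0))\le\ell_T(z,\ep)\le C_0\diam\,\omega(B(\xi,C_0\ep)),
\end{equation}
where $B(\xi,r)$ is the Euclidean ball. If $\mt\cap(S\times U)=K^s\times K$, the ball on the right can be replaced by its intersection with $K$.

\bs

\noindent
{\sc Lemma 5.1.} {\it Let $\mt$ contain a product horseshoe with $P(0)=0$. Suppose that there are a linear functional $u$, a vector $e\ne0$, and numbers $a\in(0,1)$, $q>1$, $c_n\ne0$ such that:}

\ms

(i) {\it $u\circ P=au$, and $a^{-n}P^n\to u(\cdot)\,e$ uniformly on $U$;}

(ii) {\it $c_n^{-1}\,u\circ Q\circ P^n\to|u|^q$ uniformly on $U$;}

(iii) {\it $u$ does not vanish identically on $K$.}

\ms

\noindent
{\it Then for every $N=q^l$, $l=1,2,\dots$, the map $|u(\cdot)|^Ne$ is a uniform limit on $U$ of scalar multiples of words, and {\rm (R1)} fails over $\mt$.}

\bs

\noindent
{\it Proof.} Let ${\cal C}$ be the uniform closure of the set of real multiples of words. It is invariant under scalar multiplication and under composition on the right with $P$ and $Q$. By (i), $u\,e\in{\cal C}$. Hence $c_n^{-1}(u\circ Q\circ P^n)\,e\in{\cal C}$, and (ii) gives $|u|^qe\in{\cal C}$. In the same way, if $|u|^Ne\in{\cal C}$, then $|c_n^{-1}u\circ Q\circ P^n|^Ne\in{\cal C}$ for all $n$, so $|u|^{qN}e\in{\cal C}$. This proves the first claim.

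Let $\ep>0$ be any small number. We have $0\in K$. By (i) and (iii), applying a large power of $P$ to a suitable point of $K$ gives $\xi'\in K\cap B(0,\ep/C_0)$ with $u(\xi')\ne0$. Choose $\delta\le\ep$ such that $|u|\le|u(\xi')|/2$ on $B(0,C_0\delta)$. Apply (\ref{compare}), with $\xi=0$, to a sequence of words whose multiples converge to $|u|^Ne$. This gives
$$\sup_{z,T}\frac{\ell_T(z,\ep)}{\ell_T(z,\delta)}\ge C_0^{-2}\,2^N .$$
Since $N$ can be arbitrarily large, (R1) fails. \endofproof

\bs

\noindent
{\it Proof of Theorem 1.3}(a). Put $q=1+\theta$, $a=16^{-1/\theta}$ and $c=a^{1+\theta/2}$. On $U=[-2,2]^2$ define
$$P(u,v)=\big(au,\;a^q(v+|u|^q)\big)\quad,\quad Q(u,v)=(cv,\;1-cu).$$
Let $S=[-2,2]$, $\sigma_P(s)=4(s+1)$ on $S_P=[-\frac32,-\frac12]$, and $\sigma_Q(s)=4(s-1)$ on $S_Q=[\frac12,\frac32]$. The maps (\ref{shoe}) are orientation preserving embeddings of two disjoint boxes, with disjoint images. So they extend to a $C^{1+\theta}$ diffeomorphism of the $3$-sphere, which can be taken $C^\infty$ if $\theta=1$. Let $\phi_t$ be the suspension of its inverse, and let $\mt$ be the basic set obtained by suspending $K^s\times K$.

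By induction,
$$P^n(u,v)=\big(a^nu,\;a^{qn}(v+n|u|^q)\big).$$
So (i) holds with $e=(1,0)$, and (ii) holds with $c_n=c\,n\,a^{qn}$. As $Q^2(0)=(c,1)\in K$, (iii) holds too. Thus (R1) fails.

On $U$ we have $\|dP^n\|\le a^n(1+4na^{\theta n})\le2a^n$ and $\det dP^n=a^{(1+q)n}$. Hence $m(dP^n)\ge a^{qn}/2$. The map $dQ$ is $c$ times an isometry, and $2a^q\le c\le a/2$. Grouping each $Q$ with an adjacent power of $P$, we see that the derivative of a word of length $n$ has singular values between $a^{qn}/2$ and $2a^n$. This gives (\ref{rates}) with $\alpha=\log(1/a)$ and $\beta=q\alpha$.

It remains to disprove (R2). First, $u$ is not constant on $\omega(K)$ for any word $\omega$. Indeed, the sequences $P^n(0,1)$ and $P^n(c,1)$ lie in $K$ and approach $0$ in two independent directions. If $u\circ\omega$ were constant on $K$, its differential at $0$ would vanish, although $d\omega(0)$ is invertible.

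Let $\xi^*$ maximize $|u|$ on $K$, and let $0<\delta\le\ep$ be small. The point $\xi^*$ lies in sets $\omega(K)$ of arbitrarily small diameter. So there is $\xi'\in K\cap B(\xi^*,\delta/C_0)$ with $|u(\xi')|<|u(\xi^*)|$. Apply (\ref{compare}), with $\xi=\xi^*$ and with $K$ on the right, to words whose multiples converge to $|u|^Ne$. We get
$$\sup_{z,T}\frac{\ell_T(z,\delta)}{\ell_T(z,\ep)}\ge C_0^{-2}\,\frac{|u(\xi^*)|^N-|u(\xi')|^N}{|u(\xi^*)|^N}.$$
As $N\to\infty$ the right-hand side tends to $C_0^{-2}$, whatever $\delta$ is. So (R2) fails for $\rho=C_0^{-2}/2$. \endofproof

\section{Proof of Theorem 1.2}

We begin with part (b). Domination and bunching can be checked at a single large time, so the continuation $G^Y_1$ of $G_1$ is $\theta$-bunched for $Y$ near $X$. Since $j=1$, there are $x\in\mt$ and $y\in\mt\cap W^u_\loc(x)$, close to $x$, with $y\notin\ww^2_\loc(x)$. This also persists, by continuity of the basic set and of the local leaves. So the leading bundle of $Y$ is contained in $G_1^Y$. It is therefore $\theta$-bunched, and Theorem 1.1 applies.

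For part (a), put $G=G_1$, $G'=G_2\oplus\dots\oplus G_k$ and $\nu=\dim G$. A one-dimensional subbundle of $E^u$ is always $\theta$-bunched, so $\nu\ge2$. Rescaling time, we assume that all closed orbits in $\mt$ have period greater than $2$. We identify $E^s\oplus G\oplus G'$ with the tangent spaces of cross-sections by projecting along the flow. We use the same notation for $\mt$ and its continuations.

We need three known results.

\ms

(F) {\it Franks' lemma for flows} (\cite{BGV}, Appendix). For each $C^1$ neighbourhood of $X$ there is $\eta>0$ with the following property. Cut a closed orbit in $\mt$ into arcs of duration between $1$ and $2$, and change the linear Poincar\'e maps along these arcs by at most $\eta$. Then the new maps are realized by a vector field in the given neighbourhood, which has the same closed orbit and equals $X$ outside a prescribed neighbourhood of it.

\ms

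(E) {\it Equalizing exponents} (\cite{BGV}; see also \cite{BB}, Sect.~4). Given $\nu$, $C$ and $\eta>0$, there is $l$ with the following property. Take a cycle of at least $l$ linear isomorphisms of $\nu$-dimensional Euclidean spaces, bounded by $C$ together with their inverses. Either it has a non-trivial invariant splitting $E'\oplus E''$ with $\|B|_{E'}\|\le\frac12m(B|_{E''})$ for every product $B$ of $l$ consecutive maps, or the maps can be changed by at most $\eta$ so that all eigenvalues of their product have the same modulus.

\ms

(K) {\it Periodic approximation} (\cite{K1}, Theorem 1.4). For a H\"older $GL(\nu,\R)$ cocycle over a subshift of finite type, the Lyapunov exponents of any ergodic measure are limits of those of periodic orbits. By Bowen's coding \cite{B}, this applies to $d\phi_t|_G$.

\ms

We also use an elementary device. Let $\Sigma$ be a smooth cross-section of a smooth flow, and let $h$ be a diffeomorphism of $\Sigma$ that has small support and is $C^1$-close to the identity. In a flow box over $\Sigma$, add to the vector field the generator of the isotopy $\id+\chi(t)(h-\id)$, where $\chi$ goes smoothly from $0$ to $1$. This composes the Poincar\'e map through the box with $h$, and we say that $h$ has been {\it inserted}. The perturbation is as smooth as $h$. Its $C^1$ size is at most $C\|dh-I\|_0+C'\|h-\id\|_0$, where $C$ depends only on $C^1$ bounds for the flow box. In particular, after a cut-off, any germ that fixes a point and has derivative near $I$ there can be inserted by a $C^1$-small perturbation with arbitrarily small support. This keeps the orbit of the point.

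\bs

\noindent
{\sc Lemma 6.1.} {\it If $G$ is not $\theta$-bunched, then $X$ is a $C^1$ limit of $C^\infty$ vector fields with two closed orbits $p,o\subset\mt$ as follows. They have small cross-sections $\Sigma_p,\Sigma_o$ with coordinates $(s,\xi)$, $\xi=(y,w)$, in which the return maps are linear and block diagonal, the blocks $s,y,w$ corresponding to $E^s,G,G'$. Certain negative iterates $g_p,g_o$ of the return maps act on $y\in\R^\nu$ by
$$A=\diag(a_1,\dots,a_\nu)\quad\mbox{and}\quad\rho I,$$
respectively, where $0<\rho<1$, $1>a_1\ge\dots\ge a_\nu>0$ and $a_\nu<a_1^{1+\theta}$.}

\bs

\noindent
{\it Proof.} The functions
$$\psi_t(x)=\log\|d\phi_t|_{G(x)}\|-(1+\theta)\log m(d\phi_t|_{G(x)})$$
are continuous and subadditive. We have $\max\psi_t\ge0$ for all $t>0$, since otherwise $G$ would be $\theta$-bunched. By \cite{Sc}, $\lim t^{-1}\max\psi_t$ is the supremum over ergodic measures of $\lambda^+-(1+\theta)\lambda^-$, where $\lambda^\pm$ are the extreme Lyapunov exponents on $G$. So by (K), for any $\eta'>0$ there is a closed orbit $p$ with $\lambda^+-(1+\theta)\lambda^->-\theta\eta'$. Multiplying the derivative on $G$ along $p$ by $e^{-\eta't}$ makes $\lambda^+>(1+\theta)\lambda^-$.

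Next take closed orbits that converge to $\mt$ in the Hausdorff metric, and apply (E) to $G$ along them. The first alternative cannot occur infinitely often, since in the limit it would give a dominated splitting of $G$ over $\mt$. So there is a closed orbit $o\ne p$ along which a small change on $G$ makes all exponents on $G$ equal.

Realize both changes by (F), leaving the maps on $E^s$ and $G'$ as they are. Then approximate the vector field by a $C^\infty$ one, and insert linear germs to restore the derivatives of the two return maps.

Any invertible real matrix can be approximated by matrices that have the same moduli of eigenvalues and have a power which is diagonalizable with positive eigenvalues. To see this, take a real block triangular form, grouping equal real eigenvalues in pairs into $2\times2$ diagonal blocks. Perturb all $2\times2$ blocks, keeping their determinants, so that their eigenvalues are non-real, distinct, and have arguments in $\pi{\mathbb Q}$. All eigenvalues are then simple.

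Make this change on $G$ at $p$ and at $o$. Finally, insert germs tangent to the identity that make the return maps linear near $p$ and $o$. \endofproof

\bs

From now on we work with a vector field given by Lemma 6.1. Write $u(y)$ and $v(y)$ for the first and last coordinates of $y\in\R^\nu$. Choose a heteroclinic orbit $\gamma_0\subset\mt$ from $p$ to $o$, and two distinct ones $\gamma_1,\gamma_2\subset\mt$ from $o$ to $p$. On $\gamma_i$ take a point $x_i^-$ in the section that it leaves and a point $x_i^+$ in the section that it approaches. Take them so far along the orbit that $s=0$ at $x^-_i$, $\xi=0$ at $x_i^+$, and the two tails of $\gamma_i$ beyond these points follow the linear return maps. Let $h_i$ be the Poincar\'e map in negative time from a neighbourhood of $x_i^+$ to a neighbourhood of $x_i^-$. Let $\eta_i$ be the $y$-coordinate of $x_i^-$.

All further perturbations are supported near finitely many points of the arcs between $x_i^-$ and $x_i^+$. So the flow is unchanged near $p$, $o$ and the tails.

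\bs

\noindent
{\sc Lemma 6.2.} {\it After a suitable choice of the points $x_i^\pm$ and an arbitrarily $C^1$-small $C^\infty$ perturbation that keeps the orbits $\gamma_i$, each $h_i$ is affine near $x_i^+$ with block diagonal linear part. The $y$-blocks $H_i$ satisfy
\begin{equation}\label{blocks}
u(H_0(\eta_1-\eta_2))=0\quad,\quad H_0H_1=c_1J_1\quad,\quad H_0H_2=c_2J_2,
\end{equation}
where $c_1,c_2>0$, $J_1=\diag(1,\frac12,\dots,\frac12,\pm\frac12)$, and $J_2$ is invertible with $u\circ J_2=v$.}

\bs

\noindent
{\it Proof.} The derivative $dh_i(x_i^+)$ preserves the splitting $E^s\oplus G\oplus G'$. As $x_i^\pm$ move along the tails, this splitting at $x_i^\pm$ converges to the coordinate splitting. So inserting linear germs close to $I$ at the two ends of the arc makes $dh_i(x_i^+)$ block diagonal.

Now move the endpoint of the arc that lies in $\Sigma_o$ a further $n_0$ steps of $g_o^{\pm1}$ towards $o$. At these steps insert linear germs, centred on $\gamma_i$, that act only on $y$, by matrices $L_1,\dots,L_{n_0}$ close to $I$. Since $g_o$ acts on $y$ as a scalar, $H_i$ is multiplied on one side by $\rho^{n_0}L_1\cdots L_{n_0}$. Any given matrix with positive determinant is such a product $L_1\cdots L_{n_0}$ for all large $n_0$. Thus, up to a positive factor, $H_i$ can be made any matrix whose determinant has the original sign. If the same $n_0$ is used for $i=1,2$, then $\eta_1-\eta_2$ is only multiplied by $\rho^{n_0}$.

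Since $\nu\ge2$, we can choose $H_0$ with the required sign of determinant so that the first relation in (\ref{blocks}) holds. Both signs are also available for $\det J_1$ and $\det J_2$, so we can then choose $H_1$ and $H_2$. Finally, insert germs tangent to the identity to make each $h_i$ affine. \endofproof

\bs

\noindent
{\it Proof of Theorem 1.2}(a). Fix a smooth cut-off function on $\Sigma_p$ that equals $1$ near $x_2^+$ and has very small support. Let $S\times U\subset\Sigma_p$ be a small product of balls centred at $x_0^-$. For large $n_1$ and $n$, consider the Poincar\'e maps
$$h_0\circ g_o^{n_1}\circ h_i\circ g_p^n\quad,\quad i=1,2 .$$
They are affine and block diagonal. Each sends a box $S_i\times U$ into $S\times\Int U$, expanding $S_i$ onto $S$ and contracting $U$. The sets $S_1,S_2\subset\Int S$ are disjoint because $x_1^+\ne x_2^+$. The corresponding orbit segments stay close to $p\cup o\cup\gamma_0\cup\gamma_1\cup\gamma_2\subset\mt$. By local maximality we obtain a product horseshoe in $\mt$. Let $P$ and $Q$ be its contractions for $i=1$ and $i=2$.

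Fix $n_1$, and put $\zeta_i=\eta_0+\rho^{n_1}H_0\eta_i$ and $c_i'=\rho^{n_1}c_i$. By (\ref{blocks}), $u(\zeta_1)=u(\zeta_2)$, and the $y$-components of $P$ and $Q$ are
$$\zeta_1+c_1'J_1A^ny\quad\mbox{and}\quad\zeta_2+c_2'J_2A^ny .$$
Let $\xi_*=(y_*,w_*)$ be the fixed point of $P$. It depends on $n$, and $y_*\to\zeta_1$ as $n\to\infty$.

We make one last perturbation. At $x_2^+$, before applying $h_2$, insert the map that keeps $s,w$ and acts on $y$ by
\begin{equation}\label{fold}
y\mapsto y+\tau_n+\kappa\,|u(y-A^ny_*)|^{1+\theta}e_\nu ,
\end{equation}
the added terms being multiplied by the cut-off function. Here $e_\nu$ is the last coordinate vector, $\kappa>0$ is small and fixed, and $\tau_n\in\R^\nu$ will tend to $0$. For large $n$ this perturbation has $C^1$ size $O(\kappa)$. It is $C^{1+\theta}$, and it is $C^\infty$ if $\theta=1$.

The orbit segments defining $P$ avoid its support. Those defining $Q$ meet it once, at points where the cut-off equals $1$. So we still have a product horseshoe in $\mt$. The map $P$ is unchanged, and the $y$-component of $Q$ becomes
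$$\zeta_2+c_2'J_2\big(A^ny+\tau_n+\kappa\,a_1^{(1+\theta)n}|u(y-y_*)|^{1+\theta}e_\nu\big).$$
With $\tau_n=0$ we would have $u(Q(\xi_*)-\xi_*)\to u(\zeta_2-\zeta_1)=0$. As $J_2$ is invertible, we can therefore choose $\tau_n\to0$ so that
$$u(Q(\xi_*)-\xi_*)=0\quad,\quad v(Q(\xi_*)-\xi_*)\ne0 .$$

Move the origin to $\xi_*$. Then $P$ is linear, and
$$u\circ P=au\quad,\quad v\circ P=bv\quad,\quad u\circ Q=\alpha' v+\beta'|u|^{1+\theta},$$
where $a=c_1'a_1^n$, $|b|=c_1'a_\nu^n/2$, $\alpha'=c_2'a_\nu^n$ and $\beta'=c_2'\kappa\,a_1^{(1+\theta)n}$. Fix $n$ so large that $|b|<a^{1+\theta}$ and the $w$-block of $P$ has norm less than $a$. This is possible because $a_\nu<a_1^{1+\theta}$ and the splitting $G\oplus G'$ is dominated along $p$.

We check the hypotheses of Lemma 5.1 with $q=1+\theta$. By the form of $J_1$, the eigenvalue $a$ of $P$ is simple and all others have smaller modulus. This gives (i). For $l\geq 1$,
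$$u\circ Q\circ P^l=\alpha' b^lv+\beta' a^{ql}|u|^q ,$$
which gives (ii), as $|b|<a^q$. Finally $Q^2(0)\in K$ and $u(Q^2(0))=\alpha' v(Q(0))\ne0$, which gives (iii). So (R1) fails for the perturbed flow. \endofproof

\bs

\noindent
{\it Proof of Theorem 1.3}(b). Take the automorphism of ${\mathbb T}^3$ given by the companion matrix of $t^3+t-1$, and let $L$ be a power of it with at least two fixed points. In suitable linear coordinates $(s,\xi)\in\R\times\R^2$ we have $L(s,\xi)=(\lambda^{-2}s,\lambda O\xi)$, with $\lambda>1$ and $O$ a rotation.

Fix $\mu<1/2$ close to $1/2$. Choose a smooth path of matrices $M_t$, $0\le t\le1$, from $\lambda O$ to $\diag(\lambda^\mu,\lambda)$, with all singular values in $[\lambda^\mu,\lambda]$. For small $\delta>0$ choose a smooth function $\chi$ with values in $[0,1]$ that equals $1$ near $0$, is supported in a small ball, and satisfies $|x|\,\|d\chi(x)\|\le\delta$. A slowly varying function of $\log|x|$ will do. Let $f=L$ outside this ball, and let
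$$f(s,\xi)=(\lambda^{-2}s,\;M_{\chi(s,\xi)}\,\xi)$$
inside it. The map $f$ preserves the linear unstable foliation, its derivative along the leaves is $M_\chi+O(\delta)$, and it contracts the quotient direction by $\lambda^{-2}$. It is a local diffeomorphism homotopic to $L$, hence a diffeomorphism, and it is Anosov. Like every Anosov diffeomorphism of a torus, it is transitive \cite{KH}.

Consider the suspension flow of $f$. At the second fixed point $df|_{E^u}$ is conformal, so $E^u$ has no dominated splitting and $G_1=E^u$. At $0$ the unstable eigenvalues are $\lambda^\mu$ and $\lambda>\lambda^{2\mu}$, so $G_1$ is not $1$-bunched. By Theorem 1.2(a), there are $C^\infty$ flows arbitrarily $C^1$-close to this one for which (R1) fails. They are transitive Anosov flows, and satisfy (\ref{rates}) with $\alpha$ and $\beta$ as close as we like to $\frac12\log\lambda$ and $\log\lambda$.

Their stable rate is close to $-2\log\lambda$, so
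$$\|d\phi_t|_{E^s}\|\;\|d\phi_t|_{E^u}\|\,/\,m(d\phi_t|_{E^u})\to0$$
uniformly as $t\to\infty$. This implies that the weak stable foliation is $C^1$ (\cite{HPS}, \cite{Ha}). Hence so are the local stable holonomy maps between unstable manifolds. \endofproof

\end{document}
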